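\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,url,hyperref}

\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\LJ}{\operatorname{LJ}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\jac}{\mathbf{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Whittaker multiplicities for inner forms]{On Whittaker multiplicities for representations of inner forms of general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible representations of $GL_n(D)$, for a non-archimedean local division algebra $D$, whose Whittaker model is unique. This answers a question of Prasad. The result holds in every characteristic, with complex or $\ell$-modular coefficients. In the same generality, we show that each local character expansion has a single maximal orbit, confirming a suggestion of Henniart and Vign\'eras. Both results come from a formula that expresses all degenerate Whittaker dimensions through monomial-positive symmetric functions and positive real parameters. For complex coefficients, we also determine highest derivatives.
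\end{abstract}

\maketitle

\section{Introduction}

Uniqueness of Whittaker models underlies much of the representation theory of $p$-adic general linear groups. On their inner forms the Zelevinsky classification persists, but uniqueness does not. This note reads the resulting multiplicities off the classification, up to finitely many real parameters for each cuspidal line, and thereby decides exactly when uniqueness holds.

Let $F$ be a non-archimedean local field of any characteristic, with residual characteristic $p$. Let $D$ be a central division $F$-algebra of dimension $d^2$, and put $G_n=GL_n(D)$. Representations are smooth and of finite length. Their coefficients lie in $\mathbb{C}$ or in $\overline{\mathbb{F}}_\ell$ with $\ell\neq p$, and both cases are allowed unless we say otherwise.

Fix a non-trivial smooth character $\psi$ of $F$. For a $G_n$-representation $\pi$, let $\Wh(\pi)$ be its space of coinvariants for the upper unitriangular group and the character
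\[
u\mapsto \psi(\Trd(u_{1,2}+\ldots+u_{n-1,n}))\;.
\]
The number $w(\pi)=\dim\Wh(\pi)$ is finite. For $n=1$ it is just the dimension of $\pi$.

Prasad asked for a classification of the irreducible complex $\pi$ with $w(\pi)\neq0$, and of those with $w(\pi)=1$ \cite[Questions 3 and 4]{pra25}. He noted that the second answer was unknown to him even for $GL_2$ over a quaternion algebra.

Our answer uses the Zelevinsky classification, in the form of \cite{ms-duke}. A supercuspidal $G_r$-representation $\rho$ comes with an unramified character $\nu_\rho$. A \textit{segment} is a sequence $\Delta=[i,j]_\rho=(\rho\nu_\rho^i,\ldots,\rho\nu_\rho^j)$ of isomorphism classes, of length $|\Delta|=j-i+1\geq1$. Irreducible representations $Z(\m)$ are parameterized by \textit{multisegments}, that is, finite multisets $\m$ of segments.

When $\rho$ is complex, the cuspidal support of its Jacquet--Langlands transfer to $GL_{rd}(F)$ consists of representations of a single group $GL_t(F)$. We set
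\[
a(\rho)=\gcd(t,d)\;,
\]
and recall that $t=r\,a(\rho)$. A modular supercuspidal $\rho$ has a cuspidal lift $\widetilde{\rho}$ to $\overline{\mathbb{Q}}_\ell\cong\mathbb{C}$, and we set $a(\rho)=a(\widetilde\rho)$. Lemma \ref{lem:roots} will show that the choice of lift is immaterial. For $\Delta=[i,j]_\rho$ we write $a(\Delta)=a(\rho)$.

\begin{theorem}\label{thm:main}
Let $\pi=Z(\m)$ be an irreducible $G_n$-representation.
\begin{enumerate}
\item We have $w(\pi)\neq0$ if and only if $|\Delta|\leq a(\Delta)$ for all $\Delta\in\m$.
\item We have $w(\pi)=1$ if and only if $|\Delta|=a(\Delta)$ for all $\Delta\in\m$.
\end{enumerate}
\end{theorem}

For complex $\pi$, let $N$ be the monodromy operator in the Langlands parameter of the Aubert dual of $\pi$. The sizes of its Jordan blocks are the numbers $d|\Delta|/a(\Delta)$. Thus, \textit{a Whittaker model exists exactly when $N^d=0$, and it is unique exactly when every Jordan block of $N$ has size $d$.}

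In particular, a complex cuspidal representation has a unique model precisely when $t$ is prime to $d$. Such $G_n$-representations exist only for $\gcd(n,d)=1$, and then one arises from every cuspidal representation of $GL_n(F)$. So uniqueness is not characterized by depth zero, which was the tentative answer in \cite[Remark 2]{pra25}. For $n=d=2$, the complex representations with a unique model are the twists of the Steinberg representation, the irreducible products of two characters of $D^\times$, and the $Z([0,1]_\rho)$ with $\dim\rho>1$.

\subsection{Wavefront sets}

Theorem \ref{thm:main} is the regular-orbit case of a result on local character expansions.

Let $P(n)$ be the set of partitions of $n$, with the dominance order and the transposition $\beta\mapsto\beta^t$. It indexes the nilpotent orbits in $M_n(D)$ by their Jordan type over $D$. Let $P_\beta<G_n$ be the standard parabolic subgroup of type $\beta$. By \cite[Theorem 1.3]{henvig}, there are unique integers $c_\beta(\pi)$ for which
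\begin{equation}\label{eq:expa}
[\pi]=\sum_{\beta\in P(n)}c_\beta(\pi)\,\big[\Ind_{P_{\beta^t}}^{G_n}1\big]
\end{equation}
holds on a small enough open pro-$p$ subgroup. For complex $\pi$, these are the Harish-Chandra--Howe coefficients.

Given a segment $\Delta$ of $G_r$-representations, put $a=a(\Delta)$ and write $|\Delta|=ua+v$ with $0\leq v<a$. We define partitions
\[
\mu(\Delta)=(\underbrace{ra,\ldots,ra}_{u},rv,0,\ldots)\;,\qquad \mu(\m)=\sum_{\Delta\in\m}\mu(\Delta)\;,
\]
where the sum is taken coordinatewise.

\begin{theorem}\label{thm:wf}
Let $\pi=Z(\m)$ be an irreducible $G_n$-representation. Then $c_\beta(\pi)=0$ unless $\beta\leq\mu(\m)$, and $c_{\mu(\m)}(\pi)\geq1$.

Moreover, $c_{\mu(\m)}(\pi)=1$ if and only if $a(\Delta)$ divides $|\Delta|$ for all $\Delta\in\m$.
\end{theorem}

Henniart and Vign\'eras suggested in the introduction of \cite{henvig} that the expansion may involve a single orbit of maximal dimension, for any $p$, $F$ and $D$. The theorem confirms this for our coefficient fields.

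For $D=F$ the result goes back to \cite{zel,mw87}, with the modular theory of derivatives due to Vign\'eras \cite{vig}. For complex representations and $F$ of characteristic zero, a computation of wavefront sets for inner forms appears in the work of Hazeltine, Liu, Lo and Shahidi \cite{hlls}. In that setting we therefore claim no novelty for the determination of the orbit, nor for its consequence Theorem \ref{thm:main}(1), although our proof does not use that work. Multiplicity one was proved by Cai \cite{cai} for a family of Speh representations. Wavefront sets for covers of $GL_n(F)$ are studied in \cite{gwz}.

To our knowledge, the two criteria for multiplicity one, and the two theorems below, are new for $D\neq F$ already over $\mathbb{C}$ and in characteristic zero. The determination of the orbit is new in positive characteristic and modulo $\ell$.

\subsection{Dimension formulas}

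Let $C(n,l)$ be the set of $\alpha\in\mathbb{Z}_{\geq0}^l$ with sum $n$, and let $\alpha^\downarrow\in P(n)$ be the decreasing rearrangement of $\alpha$. With $\jac_\alpha$ the normalized Jacquet functor to $G_{\alpha_1}\times\cdots\times G_{\alpha_l}$, the degenerate Whittaker dimensions are
\[
w_\alpha(\pi)=\dim\Wh(\jac_\alpha(\pi))\;.
\]

A \textit{line} is a set $\Omega=\{\rho\nu_\rho^i\}_{i\in\mathbb{Z}}$. It has a rank $r_\Omega=r$ and an invariant $a_\Omega=a(\rho)$. We write $\m_\Omega$ for the part of $\m$ that lies on $\Omega$.

For $\m$ on a single line, the class of $Z(\m)$ in the Grothendieck ring is a unique polynomial in the classes of the segment representations $Z(\Delta)$. Let $\chi_\m$ be the symmetric function obtained by substituting the elementary function $e_{|\Delta|}$ for each $Z(\Delta)$.

\begin{theorem}\label{thm:formula}
Each line $\Omega$ carries positive real numbers $y_{\Omega,1},\ldots,y_{\Omega,a_\Omega}$, whose product is $1$, such that
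\[
\sum_{\alpha\in C(n,l)}w_\alpha(\pi)\,x_1^{\alpha_1}\cdots x_l^{\alpha_l}
=\prod_\Omega\chi_{\m_\Omega}\big(y_{\Omega,i}\,x_j^{r_\Omega}\;:\;1\leq i\leq a_\Omega,\ 1\leq j\leq l\big)
\]
holds for every irreducible $G_n$-representation $\pi=Z(\m)$ and every $l\geq1$. All monomial coefficients of the functions $\chi_{\m_\Omega}$ are non-negative.
\end{theorem}

The method is taken from Gurevich \cite{gur}, who compared local character expansions with degenerate Whittaker dimensions for principal series of $GL_n(F)$ by evaluating both on the basis of Zelevinsky-standard representations. Symmetric functions entered that problem in \cite{gur-triang}.

A further difficulty arises when $D\neq F$. Several constituents of a standard representation may share its maximal orbit, so that even the leading coefficient of an irreducible representation is an alternating sum. Cancellation is ruled out by showing that the parameters $y_{\Omega,i}$ are real and positive, which we deduce from total positivity. The same device was used for Poincar\'e series of Hecke symmetries by Ph\`ung H\^o Hai \cite{hai} and Davydov \cite{dav}.

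We do not compute the $y_{\Omega,i}$ in general. In particular, the part of \cite[Question 3]{pra25} that asks for a formula in terms of adjoint $\gamma$-factors is not answered here.

Finally, we extend Zelevinsky's theorem on highest derivatives \cite[Theorem 8.1]{zel}. Let $\pi^{(j)}$ be the $G_{n-j}$-representation obtained by applying $\Wh$ to the second factor of $\jac_{(n-j,j)}(\pi)$. Cut each $\Delta\in\m$ into its last $\min(|\Delta|,a(\Delta))$ terms $\Delta^+$ and the remainder $\Delta^-$. Let $\m^+$ and $\m^-$ be the resulting multisegments, with empty segments discarded.

\begin{theorem}\label{thm:der}
Let $\pi=Z(\m)$ be an irreducible complex $G_n$-representation, and put $h=\mu(\m)_1$. Then $\pi^{(j)}=0$ for $j>h$, and
\[
\pi^{(h)}\cong Z(\m^-)\otimes\Wh(Z(\m^+))\neq0\;.
\]
Consequently, $c_{\mu(\m)}(\pi)=w(Z(\m^+))\cdot c_{\mu(\m^-)}(Z(\m^-))$.
\end{theorem}

\section{Functionals on the standard basis}\label{sect:zel}

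Let $\R$ be the direct sum over $n\geq0$ of the Grothendieck groups of $G_n$. Normalized parabolic induction, written $\times$, makes it a commutative graded ring. By the geometric lemma, the map
\begin{equation}\label{eq:geom}
\R\to\R^{\otimes l}\;,\qquad[\pi]\mapsto\sum_{\alpha\in C(n,l)}[\jac_\alpha(\pi)]
\end{equation}
is a ring homomorphism.

For $\m=\Delta_1+\ldots+\Delta_k$, the Zelevinsky-standard representation is $\zeta(\m)=Z(\Delta_1)\times\cdots\times Z(\Delta_k)$. The order of the factors will not matter until the proof of Theorem \ref{thm:der}. When $\m$ lies on a single line, we define a partition $\lambda(\m)$ by
\[
\lambda(\m)_j=\#\{\Delta\in\m\;:\;|\Delta|\geq j\}\;.
\]

We use the following parts of the classification. They are found in \cite[Sections 7 and 9]{ms-duke} for both kinds of coefficients, and also in \cite{lm16} for complex ones.

\begin{enumerate}
\item[(Z1)] For a segment $\Delta$ of $G_r$-representations, $\jac_\alpha(Z(\Delta))$ vanishes unless $r$ divides all $\alpha_j$. In that case it equals $Z(\Delta_1)\boxtimes\cdots\boxtimes Z(\Delta_l)$, where $\Delta$ is cut into consecutive pieces $\Delta_j$ of lengths $\alpha_j/r$. Segments of equal length on one line give representations that are unramified twists of each other.
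\item[(Z2)] The representation $Z(\m)$ is the product of the $Z(\m_\Omega)$ over all lines $\Omega$.
\item[(Z3)] If $\m$ lies on $\Omega$, then $[\zeta(\m)]-[Z(\m)]$ is a sum of classes $[Z(\n)]$, with $\n$ on $\Omega$ and $\lambda(\n)<\lambda(\m)$.\footnote{In the modular case the strict inequality is part of the construction. The types for which a Jacquet module of $\zeta(\m)$ has a residually non-degenerate constituent are dominated by $r_\Omega\lambda(\m)$, and $Z(\m)$ is the only constituent of $\zeta(\m)$ that attains this type.}
\end{enumerate}

Let $\R_\Omega\subseteq\R$ be the span of the $[Z(\m)]$ with $\m$ on $\Omega$. Inverting (Z3) gives
\begin{equation}\label{eq:triang}
[Z(\m)]\in[\zeta(\m)]+\sum_{\n\;:\;\lambda(\n)<\lambda(\m)}\mathbb{Z}\,[\zeta(\n)]\;.
\end{equation}
Hence the $[\zeta(\m)]$ form a basis of $\R_\Omega$, which is a polynomial ring in the $[Z(\Delta)]$. By (Z1), the map \eqref{eq:geom} sends $\R_\Omega$ into $\R_\Omega^{\otimes l}$. We write $\chi$ for the ring homomorphism on $\R_\Omega$ with $\chi(Z(\Delta))=e_{|\Delta|}$, so that $\chi_\m=\chi(Z(\m))$.

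Next, we record what is needed about the expansion \eqref{eq:expa}. Let $\LJ$ be Badulescu's Jacquet--Langlands map \cite{bad07} from the Grothendieck group of complex $GL_{nd}(F)$-representations to that of $G_n$.

\begin{proposition}[Theorems 1.5, 1.6 and 1.7 of \cite{henvig}]\label{prop:h-v}
The following statements hold.\footnote{In \cite{henvig} an orbit is labeled by the transpose of its Jordan type, which reverses the order.}
\begin{enumerate}
\item For representations $\pi_i$ of $G_{n_i}$, we have $c_{(n_1+n_2)}(\pi_1\times\pi_2)=c_{(n_1)}(\pi_1)c_{(n_2)}(\pi_2)$.
\item The sets $\{\beta:c_\beta(\pi)\neq0\}$ and $\{\alpha^\downarrow:w_\alpha(\pi)\neq0\}$ have the same maximal elements. If $\beta$ is one of them and $\alpha^\downarrow=\beta$, then $c_\beta(\pi)=w_\alpha(\pi)$.
\item For a complex $GL_{nd}(F)$-representation $\tau$ and $\beta\in P(n)$, we have $c_\beta(\LJ(\tau))=(-1)^{nd-n}c_{\beta^{[d]}}(\tau)$, where $\beta^{[d]}$ repeats each part of $\beta$ a total of $d$ times.
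\end{enumerate}
\end{proposition}

Since $(n)$ is the largest partition, (2) gives $w(\pi)=c_{(n)}(\pi)$. By (1), $w:\R\to\mathbb{Z}$ is then a ring homomorphism.

Fix $l\geq1$. For a real-valued ring homomorphism $f$, on either $\R$ or $\R_\Omega$, and a $G_n$-representation $\pi$ in its domain, put
\[
\Phi_f(\pi)=\sum_{\alpha\in C(n,l)}f^{\otimes l}([\jac_\alpha(\pi)])\,x^\alpha\in\mathbb{R}[x_1,\ldots,x_l]\;.
\]
It follows from \eqref{eq:geom} that $\Phi_f$ is a ring homomorphism as well. The left-hand side in Theorem \ref{thm:formula} is $\Phi_w(\pi)$.

The next statement is a weighted form of the count of $\{0,1\}$-matrices in \cite[Lemma 2.2]{gur}.

\begin{proposition}\label{prop:compare}
Let $f:\R_\Omega\to\mathbb{R}$ be a ring homomorphism, and let $y_1,\ldots,y_a$ be real numbers with $f(Z(\Delta))=e_{|\Delta|}(y_1,\ldots,y_a)$ for all segments $\Delta$ on $\Omega$. Then, for all $\pi\in\R_\Omega$,
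\[
\Phi_f(\pi)=\chi(\pi)\big(y_i\,x_j^{r_\Omega}\;:\;1\leq i\leq a,\ 1\leq j\leq l\big)\;.
\]
\end{proposition}

\begin{proof}
By additivity we may take $\pi=\zeta(\m)$, and by multiplicativity we may further take $\pi=Z(\Delta)$. In view of (Z1), $\Phi_f(Z(\Delta))$ is the coefficient of $T^{|\Delta|}$ in
\[
\prod_{j=1}^l\Big(\sum_{k\geq0}e_k(y_1,\ldots,y_a)\,x_j^{r_\Omega k}\,T^k\Big)=\prod_{j=1}^l\prod_{i=1}^a\big(1+y_i\,x_j^{r_\Omega}\,T\big)\;.
\]
That coefficient is $e_{|\Delta|}$ evaluated at the $y_ix_j^{r_\Omega}$.
\end{proof}

By (Z2), we have $\Phi_w(Z(\m))=\prod_\Omega\Phi_w(Z(\m_\Omega))$. Theorem \ref{thm:formula} is therefore a consequence of Proposition \ref{prop:compare} and the two lemmas below. We write $m_\beta$ for the monomial symmetric functions.

\begin{lemma}\label{lem:pos}
For a multisegment $\m$ on a line $\Omega$, we have
\[
\chi_\m\in m_{\lambda(\m)}+\sum_{\beta<\lambda(\m)}\mathbb{Z}_{\geq0}\,m_\beta\;.
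\]
\end{lemma}

\begin{proof}
The function $\chi(\zeta(\n))=e_{\lambda(\n)^t}$ equals $m_{\lambda(\n)}$ plus an integer combination of the $m_\beta$ with $\beta<\lambda(\n)$ \cite[I.2]{mac}. Together with \eqref{eq:triang}, this gives the assertion apart from the signs of the coefficients.

Let $\epsilon:\R_\Omega\to\mathbb{Z}$ be the ring homomorphism that sends $Z(\Delta)$ to $1$ if $|\Delta|=1$, and to $0$ otherwise. (It counts the residually non-degenerate constituents of \cite[Section 8]{ms-duke}.) Then $\epsilon(\zeta(\n))$ is $1$ if $\lambda(\n)$ has at most one part, and is $0$ otherwise. A partition with one part is never strictly smaller than another. Hence \eqref{eq:triang} gives $\epsilon(Z(\n))=\epsilon(\zeta(\n))\geq0$ for every $\n$ on $\Omega$.

The class of a Jacquet module of $Z(\m)$ is a non-negative combination of irreducible classes in $\R_\Omega^{\otimes l}$. So $\Phi_\epsilon(Z(\m))$ has non-negative coefficients. Proposition \ref{prop:compare}, with $a=1$ and $y_1=1$, identifies this polynomial with $\chi_\m(x_1^{r_\Omega},\ldots,x_l^{r_\Omega})$. As $l$ is arbitrary, we are done.
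\end{proof}

\begin{lemma}\label{lem:roots}
Let $\Omega$ be a line and $a=a_\Omega$. There are positive real numbers $y_1,\ldots,y_a$ with $y_1\cdots y_a=1$, such that $w(Z(\Delta))=e_{|\Delta|}(y_1,\ldots,y_a)$ for all segments $\Delta$ on $\Omega$.
\end{lemma}

The proof needs three known results, which we now state. The first two concern complex coefficients. We write $\St(\Delta)$ for the essentially square-integrable representation attached to $\Delta$, which is the Aubert dual of $Z(\Delta)$.

\begin{proposition}\label{prop:jl}
Let $\rho$ be a complex cuspidal $G_r$-representation and $a=a(\rho)$. For each $k\geq1$ there is a segment $\Delta'$ of length $kd/a$, made of cuspidal $GL_{ra}(F)$-representations, with $\LJ(Z(\Delta'))=\pm[Z([0,k-1]_\rho)]$.
\end{proposition}

\begin{proof}
The Jacquet--Langlands correspondence \cite{dkv,bad02} matches $\St([0,k-1]_\rho)$ with $\St(\Delta')$ for such a segment; see \cite[Section 2]{tad} and \cite{bad07}. The map $\LJ$ extends this correspondence, and commutes with the Aubert involution up to sign \cite{bad07}.
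\end{proof}

\begin{proposition}\label{prop:ladder}
Let $\rho$ be a complex cuspidal representation. Let $i_1>\ldots>i_k$ and $j_1>\ldots>j_k$ be integers with $j_h>i_h$ for all $h$. Then
\[
\det\big(\,[Z([i_g,j_h-1]_\rho)]\,\big)_{1\leq g,h\leq k}\in\R
\]
is the class of an irreducible representation. Here an entry is read as $1$ if $j_h=i_g$, and as $0$ if $j_h<i_g$.
\end{proposition}

\begin{proof}
For split groups this is the determinantal formula of Lapid and M\'inguez for ladder representations \cite{lm14}, after applying the Zelevinsky involution.

The general case reduces to the split one by the theory of types; see \cite{ss} and \cite[Section 4]{ms-types}. Namely, there is a finite extension $K/F$ such that, for all $m$, the Bernstein block of the $m$-fold product $\rho\times\cdots\times\rho$ is equivalent to the Iwahori block of $GL_m(K)$. These equivalences respect parabolic induction and take $\rho\nu_\rho^i$ to $|\cdot|_K^i$. They therefore match the segment representations of the two lines.
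\end{proof}

\begin{proposition}[Aissen--Schoenberg--Whitney \cite{asw}]\label{prop:asw}
Let $B(T)=\sum_{k=0}^ab_kT^k$ be a real polynomial with $b_0=1$, and put $b_k=0$ for all other $k\in\mathbb{Z}$. If all minors of the matrix $(b_{j-i})_{i,j\in\mathbb{Z}}$ are non-negative, then all roots of $B$ are real and negative.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
Take $\rho\in\Omega$ and put $r=r_\Omega$. Set $b_k=w(Z([0,k-1]_\rho))$ for $k\geq1$, $b_0=1$, and $b_k=0$ for $k<0$. Unramified twists do not change $w$, so $w(Z(\Delta))=b_{|\Delta|}$ on $\Omega$.

It suffices to show that $B(T)=\sum_kb_kT^k$ is a monic polynomial of degree $a$ whose roots are real and negative. Indeed, we may then write $B(T)=\prod_{i=1}^a(1+y_iT)$. Suppose first that $\rho$ is complex.

We find the degree by a comparison of germs, as in \cite{pra00,cai}. Let $\tau=Z(\Delta')$ be given by Proposition \ref{prop:jl}. Over $F$, a segment representation has a one-dimensional Whittaker space if the segment has length one, and has none otherwise \cite{zel}. By (Z1), the only composition $\alpha$ without zero parts for which $w_\alpha(\tau)\neq0$ is
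\[
\kappa=(ra,\ldots,ra)\quad\mbox{with $kd/a$ parts},
\]
and $w_\kappa(\tau)=1$. Proposition \ref{prop:h-v}(2) shows that $c_\kappa(\tau)=1$, and that $c_\beta(\tau)=0$ unless $\beta\leq\kappa$. On the other hand, Proposition \ref{prop:h-v}(3) gives
\[
b_k=\pm\,c_{\beta}(\tau)\;,\quad\mbox{for $\beta=(rk,\ldots,rk)$ with $d$ parts.}
\]
If $k>a$, then $\beta_1>\kappa_1$, and so $b_k=0$. If $k=a$, then $\beta=\kappa$, and so the dimension $b_a$ equals $1$.

Next, consider a minor $M=\det(b_{j_h-i_g})_{g,h}$, with $i_1>\ldots>i_k$ and $j_1>\ldots>j_k$. We prove $M\geq0$ by induction on $k$. If $j_h>i_h$ for all $h$, we apply the ring homomorphism $w$ to Proposition \ref{prop:ladder}. This shows that $M$ is the Whittaker dimension of a representation.

Otherwise, fix $h$ with $j_h\leq i_h$. All entries in positions $(g,h')$ with $g\leq h\leq h'$ then vanish, except possibly the one in position $(h,h)$. A permutation contributing to $M$ must thus preserve $\{1,\ldots,h-1\}$ and fix $h$. Hence $M$ is the product of $b_{j_h-i_h}\in\{0,1\}$ and two smaller minors, which completes the induction. Proposition \ref{prop:asw} now settles the complex case.

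Finally, let $\rho$ be modular, and let $\widetilde\rho$ be any cuspidal lift of it \cite[Th\'eor\`eme 6.11]{ms-duke}. The representation $Z([0,k-1]_{\widetilde\rho})$ is integral, and its reduction modulo $\ell$ is $Z([0,k-1]_\rho)$ \cite[Th\'eor\`eme 9.39]{ms-duke}. Reduction commutes with restriction to open pro-$p$ subgroups, and takes each $\Ind_{P_\beta}^{G_n}1$ to its modular counterpart. By the uniqueness in \eqref{eq:expa}, it preserves the coefficients $c_\beta$, and hence preserves $w$. So $\rho$ and $\widetilde\rho$ have the same polynomial $B$. In particular, $a(\widetilde\rho)=\deg B$ depends only on $\rho$.
\end{proof}

\begin{remark}
For complex coefficients, the equivalences used in Proposition \ref{prop:ladder} take $Z(\m)$ to an integral principal representation $\pi_0$ of a split group. By \cite[Lemma 2.3]{gur}, we have $\chi_\m=\sum_\beta c_\beta(\pi_0)\,e_{\beta^t}$. Thus \cite[Theorem 1.2]{gur} expresses $\chi_\m$ through Kazhdan--Lusztig polynomials.

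For $r=1$ we also have $y_1+\ldots+y_a=\dim\rho$. When $d=2$ and $\dim\rho>1$, the parameters are therefore the roots of $y^2-(\dim\rho)y+1$. When $\dim\rho=a$, as happens in depth zero, the inequality of arithmetic and geometric means forces all $y_i=1$. Then $w(Z(\Delta))=\binom{a}{|\Delta|}$, which for $|\Delta|=2$ is the dimension computed in \cite{ns}.
\end{remark}

\section{Leading coefficients}\label{sect:lead}

Since no cancellation occurs on the right-hand side in Theorem \ref{thm:formula}, it can be examined one monomial at a time.

\begin{proof}[Proof of Theorem \ref{thm:wf}]
Take $l=n$, and write $\mu=\mu(\m)$ and $\lambda^\Omega=\lambda(\m_\Omega)$. Pad $\lambda^\Omega$ with zeros and cut it into $n$ blocks
\[
\lambda^{\Omega,j}=\big(\lambda^\Omega_{(j-1)a_\Omega+1},\ldots,\lambda^\Omega_{ja_\Omega}\big)\;,\quad 1\leq j\leq n\;.
\]
By counting the contribution of each segment, we see that $\mu_j=\sum_\Omega r_\Omega|\lambda^{\Omega,j}|$, where the bars denote the sum of the entries.

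Expand the product in Theorem \ref{thm:formula} using Lemma \ref{lem:pos}. Its terms are indexed by families $(\gamma^\Omega)$ of non-negative integer matrices of sizes $a_\Omega\times n$, such that the entries of $\gamma^\Omega$ rearrange to a partition dominated by $\lambda^\Omega$. The term of such a family is a non-negative integer multiple of
\begin{equation}\label{eq:term}
\prod_{\Omega,i,j}y_{\Omega,i}^{\gamma^\Omega_{ij}}\cdot x^\alpha\;,\qquad\mbox{where}\quad\alpha_j=\sum_\Omega r_\Omega\sum_{i}\gamma^\Omega_{ij}\;.
\end{equation}
The multiple is $1$ when the entries of each $\gamma^\Omega$ rearrange to $\lambda^\Omega$ itself.

Any $h$ columns of $\gamma^\Omega$ contain $ha_\Omega$ entries. Their sum is thus at most $|\lambda^{\Omega,1}|+\ldots+|\lambda^{\Omega,h}|$. It follows that the sum of any $h$ coordinates of $\alpha$ is at most $\mu_1+\ldots+\mu_h$. Hence $w_\alpha(\pi)\neq0$ implies $\alpha^\downarrow\leq\mu$.

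For a lower bound on $w_\mu(\pi)$, we keep only the families in which, for all $\Omega$ and $j$, the $j$-th column of $\gamma^\Omega$ belongs to the set $O_{\Omega,j}$ of rearrangements of $\lambda^{\Omega,j}$. All of these have $\alpha=\mu$ in \eqref{eq:term}. Since the $y_{\Omega,i}$ are positive, we obtain
\begin{equation}\label{eq:lower}
w_\mu(\pi)\;\geq\;\prod_{\Omega,j}\ \sum_{\gamma\in O_{\Omega,j}}\ \prod_iy_{\Omega,i}^{\gamma_i}\;\geq\;\prod_{\Omega,j}\#O_{\Omega,j}\;\geq\;1\;.
\end{equation}
The middle step is the inequality of arithmetic and geometric means. Indeed, by symmetry, the product of the summands over $O_{\Omega,j}$ is a power of $\prod_iy_{\Omega,i}=1$.

Thus $\mu$ is the largest element of $\{\alpha^\downarrow:w_\alpha(\pi)\neq0\}$. Proposition \ref{prop:h-v}(2) gives the first assertion, together with $c_\mu(\pi)=w_\mu(\pi)$.

Suppose that $c_\mu(\pi)=1$. By \eqref{eq:lower}, every block $\lambda^{\Omega,j}$ is constant. That is, $\lambda^\Omega_k=\lambda^\Omega_{k+1}$ whenever $a_\Omega\nmid k$. As $\lambda^\Omega_k-\lambda^\Omega_{k+1}$ counts the segments of length $k$ in $\m_\Omega$, all lengths in $\m_\Omega$ are divisible by $a_\Omega$.

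Conversely, suppose that $a(\Delta)$ divides $|\Delta|$ for all $\Delta\in\m$. By Lemma \ref{lem:roots}, a piece of $\Delta$ has Whittaker dimension $1$ if its length is $a(\Delta)$, and $0$ if it is longer. By (Z1), the lexicographically leading term of $\Phi_w(Z(\Delta))$ is then $x^{\mu(\Delta)}$, with coefficient $1$. Leading terms multiply, so $w_\mu(\zeta(\m))=1$. Exactness gives $w_\mu(\pi)\leq1$, and equality follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $w(\pi)=c_{(n)}(\pi)$. By Theorem \ref{thm:wf}, this is non-zero exactly when $\mu(\m)=(n)$. That condition says that each $\mu(\Delta)$ has a single non-zero part, that is, $|\Delta|\leq a(\Delta)$. Under this bound, $a(\Delta)$ divides $|\Delta|$ exactly when the two are equal.
\end{proof}

\begin{remark}
Prasad also asks for an analogue of the standard module conjecture. The literal statement fails when $a(\rho)>1$, since $Z([0,1]_\rho)$ has a Whittaker model and is the Langlands quotient of a reducible standard module.

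What remains true is that a complex standard module $I=\St(\Delta_1)\times\cdots\times\St(\Delta_k)$, with Langlands quotient $\pi$, is irreducible if and only if $w(\pi)=w(I)$. Indeed, suppose $I$ is reducible. Repeatedly replacing two linked segments by their union and intersection produces an irreducible standard module $I'\not\cong\pi$ that is a constituent of $I$ \cite{tad}. The Zelevinsky multisegment of any $\St(\Delta)$ consists of segments of length one. So $w(I')>0$, by Theorem \ref{thm:main} and the multiplicativity of $w$.
\end{remark}

It remains to treat highest derivatives. As in \cite[Section 8]{zel}, we use the two realizations of $Z(\m)$, as a sub-representation and as a quotient.

\begin{proof}[Proof of Theorem \ref{thm:der}]
Order $\m=\Delta_1+\ldots+\Delta_k$ so that the right endpoints of the segments on each line are non-increasing. Let $\zeta(\m)$ be the product in this order, and $\zeta'(\m)$ the product in the reverse order. Then $Z(\m)$ is the unique irreducible sub-representation of $\zeta(\m)$ and the unique irreducible quotient of $\zeta'(\m)$, and it occurs once in each \cite[Section 2]{lm16}.

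The induced orders on $\m^+$ and $\m^-$ are of the same kind. For $\m^+$ the right endpoints are unchanged, while for the non-empty $\Delta_i^-$ on a line $\Omega$ they all move by $a_\Omega$.

Call a $G_{n-j}\times G_j$-representation \textit{negligible} if it is killed by the exact functor $\Wh$ on the second factor. By the geometric lemma and (Z1), $\jac_{(n-j,j)}(\zeta(\m))$ has a filtration with graded pieces
\[
\big(Z(\Delta_1')\times\cdots\times Z(\Delta_k')\big)\boxtimes\big(Z(\Delta_1'')\times\cdots\times Z(\Delta_k'')\big)\;.
\]
There is one piece for each way of cutting every $\Delta_i$ into a beginning $\Delta_i'$ and an end $\Delta_i''$, so that the second factor is a $G_j$-representation.

By Lemma \ref{lem:roots} and the multiplicativity of $w$, such a piece is negligible unless $|\Delta_i''|\leq|\Delta_i^+|$ for all $i$. Note that $Z(\m^+)$ is a $G_h$-representation. For $j>h$ all pieces are therefore negligible, and $\pi^{(j)}=0$.

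Now take $j=h$, and let $X$, $Y$ and $Y'$ be the images of $\pi$, $\zeta(\m)$ and $\zeta'(\m)$ under $\jac_{(n-h,h)}$. Then $X$ is a sub-representation of $Y$ and a quotient of $Y'$. It is not negligible, because $w_\alpha(\pi)\neq0$ for $\alpha=(\ldots,\mu(\m)_2,\mu(\m)_1)$, by Theorem \ref{thm:wf} and Proposition \ref{prop:h-v}(2).

The only non-negligible graded piece of $Y$ is $\zeta(\m^-)\boxtimes\zeta(\m^+)$. Its unique irreducible sub-representation is
\[
S=Z(\m^-)\boxtimes Z(\m^+)\;,
\]
which is not negligible by Theorem \ref{thm:main}. Hence $S$ occurs exactly once in $Y$.

A non-negligible sub-representation of $Y$ inherits a filtration, one of whose graded pieces is a non-zero sub-representation of $\zeta(\m^-)\boxtimes\zeta(\m^+)$. So it has $S$ as a constituent. In the same way, the only non-negligible graded piece of $Y'$ is $\zeta'(\m^-)\boxtimes\zeta'(\m^+)$, whose unique irreducible quotient is $S$. So every non-negligible quotient of $Y'$ has $S$ as a constituent.

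Suppose a composition series of $X$ had two non-negligible factors. There would then be a sub-representation $X_1\subseteq X$ with neither $X_1$ nor $X/X_1$ negligible. Both would have $S$ as a constituent, contradicting its multiplicity in $Y$. Thus $S$ is the only non-negligible composition factor of $X$, and exactness gives
\[
\pi^{(h)}\cong Z(\m^-)\otimes\Wh(Z(\m^+))\;.
\]

Finally, $\mu(\m^-)=(\mu(\m)_2,\mu(\m)_3,\ldots)$. Write the composition $\alpha$ above as $(\alpha',h)$. Then $w_\alpha(\pi)=w_{\alpha'}(\pi^{(h)})$, and Proposition \ref{prop:h-v}(2) turns this equality into the last assertion.
\end{proof}

\end{document}
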